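\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Spectral gaps in graphene with an arbitrary mass term]{Spectral gaps in graphene\\ with an arbitrary mass term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which bounded real masses open a gap at zero for the two-dimensional Dirac operator. The gapped masses form exactly two phases, obey a comparison principle, and are characterized by scalar min--max formulas. For every almost periodic mass $m$, of any strength, $m+t$ is gapless for exactly one constant $t$.
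\end{abstract}

\maketitle

\section{Introduction}

Electrons near the Fermi level of graphene are described by a massless Dirac operator, whose spectrum is the whole real line. An array of antidots \cite{Ped}, or a substrate such as boron nitride, can make the sheet insulating. Both are modelled by a position-dependent mass. This mass may be strong and may change sign, and for an incommensurate substrate it is not periodic. The basic question is which masses create a gap.

Barbaroux, Cornean and Stockmeyer \cite{BCS} found two sufficient conditions for periodic masses. In the first the mass has non-zero mean. In the second the mean vanishes but a certain cubic sum of Fourier coefficients does not. Both require weak coupling. Their method was extended to other kinetic terms in \cite{BCZ2}, and localization near the edges of such gaps was proved in \cite{BCZ1}. Khrabustovskyi and Lotoreichik \cite{KL} obtained a gap by homogenizing small inclusions of non-negative mass. Gontier and Van Den Bosch \cite{GV} showed that a real $L^p$ perturbation of a constant mass, $p>2$, never produces a zero eigenvalue. We know of no general criterion for a sign-changing mass of finite strength. One obstacle is that the mass multiplies an indefinite matrix, so increasing it does not increase the operator.

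In this article we give a necessary and sufficient condition, with no assumption of sign, smallness, smoothness or periodicity. We then apply it to almost periodic masses, to periodic masses and to interfaces.

Our main tool comes from the planar Ising model. It is the primitive $h$ of the square of a zero mode, introduced by Smirnov \cite{Sm}. In the massive case $h$ solves a quasilinear equation with a maximum principle, as exploited by Park \cite{Park}; see also Mahfouf \cite{Mah} for variable masses. A related stream function is used by Ammari and Qiu \cite{AQ} for the Dirac Faber--Krahn inequality. The Ising model also suggests the shape of the answer, through its monotonicity and duality; compare the physical argument of Read and Ludwig \cite{RL}. In particular, Theorem~\ref{thm:per} below is a continuum counterpart of results of Li \cite{Li} and of Cimasoni and Duminil-Copin \cite{CD} on periodic Ising models. The new point is that the equation for $h$ decides whether the Dirac operator on the whole plane has a gap. No result on lattice models enters the proofs.

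\subsection{Setting and main results}

A \emph{mass} is an element of $L^\infty:=L^\infty(\R^2,\R)$. With the Pauli matrices $\sigma_j$ and $\boldsymbol\sigma=(\sigma_1,\sigma_2)$, let
\[
 H_m:=-i\boldsymbol\sigma\cdot\nabla+m\sigma_3,\qquad E(m):=\operatorname{dist}\big(0,\sigma(H_m)\big).
\]
The operator $H_m$ is self-adjoint on $H^1(\R^2,\C^2)$ and its spectrum is symmetric about zero. The set of \emph{gapped} masses
\[
 \G:=\{m\in L^\infty: E(m)>0\}
\]
is open, because $|E(m)-E(m')|\le\norm{m-m'}_\infty$. For a constant $t$ we have $E(t)=|t|$. Our first result is a comparison principle.

\begin{theorem}\label{thm:comp}
The set $\G$ has exactly two connected components, $\G_+\ni1$ and $\G_-=-\G_+$. If $m\in\G_+$ and $m'$ is a mass with $m'\ge m$, then $m'\in\G_+$ and
\begin{equation}\label{eq:comp}
 E(m')\ge c\,M^{-4}E(m)^5,\qquad M=\max(\norm m_\infty,\norm{m'}_\infty),
\end{equation}
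where $c>0$ is an absolute constant.
\end{theorem}

We call $\G_\pm$ the two \emph{phases}. It follows that every mass $m$ determines two real numbers $t_-(m)\le t_+(m)$ such that
\[
 m+t\in\G_+\iff t>t_+(m),\qquad m+t\in\G_-\iff t<t_-(m).
\]
Thus $0\in\sigma(H_{m+t})$ exactly when $t\in[t_-(m),t_+(m)]$. The functionals $t_\pm$ are non-increasing and satisfy $t_\pm(m+s)=t_\pm(m)-s$, so they are $1$-Lipschitz. Also $t_-(m)=-t_+(-m)$.

The next theorem computes them. For a unit vector $\be\in\R^2$ let
\[
 \W_\be:=\{w\in L^\infty:\ \Delta w\in L^\infty,\ \inf|\be+\nabla w|>0\},
 \qquad \mu_w:=\frac{\Delta w}{2|\be+\nabla w|}.
\]
Functions in $\W_\be$ have a bounded and uniformly continuous gradient.

\begin{theorem}\label{thm:crit}
For every mass $m$ and every unit vector $\be$,
\begin{equation}\label{eq:minmax}
 t_+(m)=\inf_{w\in\W_\be}\esssup_{\R^2}\,(\mu_w-m),\qquad
 t_-(m)=\sup_{w\in\W_\be}\essinf_{\R^2}\,(\mu_w-m).
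\end{equation}
In particular, $H_m$ has a gap at zero if and only if there are $w\in\W_\be$ and $\eps>0$ such that either $m\ge\mu_w+\eps$ a.e.\ or $m\le\mu_w-\eps$ a.e.
\end{theorem}

These formulas play the role that Barta's inequality \cite{Barta} and the Allegretto--Piepenbrink theorem play for Schr\"odinger operators: a single scalar test function certifies a gap.

A mass is \emph{almost periodic} if for each $\eps>0$ there is an $\ell$ such that every disc of radius $\ell$ contains a point $y$ with $\norm{m(\cdot+y)-m}_\infty\le\eps$. This covers all bounded periodic masses and all continuous quasi-periodic ones, with no Diophantine condition.

\begin{theorem}\label{thm:ap}
If $m$ is almost periodic, then $t_-(m)=t_+(m)=:t_c(m)$. That is, $H_{m+t}$ has a gap at zero for every real $t$ except exactly one.
\end{theorem}

For periodic masses we can also describe how the gap closes. Given a lattice $\Gamma$, let $L^\infty_\Gamma$ be the space of $\Gamma$-periodic masses and $\langle m\rangle$ the mean of $m$. The Bloch--Floquet fibers are the operators $H_m(k):=H_m+\boldsymbol\sigma\cdot k$ on $\Gamma$-periodic spinors, with $k$ taken modulo the dual lattice.

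\begin{theorem}\label{thm:per}
\begin{enumerate}
\item[(i)] A mass $m\in L^\infty_\Gamma$ is gapless if and only if $m=\mu_w$ for some $\Gamma$-periodic $w\in\W_\be$.
\item[(ii)] In that case zero is an eigenvalue of $H_m(k)$ only for $k=0$, where it is double. For small $k$ and $\tau$, the two eigenvalues of $H_{m+\tau}(k)$ closest to zero are
\[
 \mathbf a\cdot k\pm\sqrt{Q(k)+\nu^2\tau^2}+O(|k|^2+\tau^2).
\]
Here $\mathbf a\in\R^2$, $\nu\ne0$, and $Q$ is a quadratic form with $Q(k)>(\mathbf a\cdot k)^2$ for $k\neq0$. Moreover $E(m+\tau)=c_m|\tau|+O(\tau^2)$ with $c_m>0$.
\item[(iii)] The functional $t_c$ is real analytic on $L^\infty_\Gamma$, and $t_c(m)=-\langle m\rangle+O(\norm m_\infty^2)$ near $0$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark.} The antidot operator of \cite{BCS} has the mass $\beta m_\alpha$, where $m_\alpha(x)=\sum_{\gamma\in\Z^2}\chi((x-\gamma)/\alpha)$. It is gapped exactly when the analytic function $\beta\mapsto t_c(\beta m_\alpha)$ is non-zero. So if there is a gap for one coupling $\beta$, there is a gap \emph{for all $\beta\in\R$ outside a discrete set}. By (iii) this applies whenever $\int\chi\neq0$. By \cite[Theorem 1.2]{BCS} it also applies to the mean-zero profiles treated there.

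Non-zero exceptional couplings do occur. Take $w=\delta f(x_1)g(x_2)$, extended periodically, where $f,g\in C_c^\infty(-\frac12,\frac12)$ are non-negative and non-zero. Take $\be=(1,0)$. A Taylor expansion and integration by parts give
\[
 \langle\mu_w\rangle=-\tfrac12\,\delta^3\int f f'^2\int g g'^2+O(\delta^4).
\]
For small $\delta\ne0$, the mass $\beta\mu_w$ is therefore gapped at small $\beta>0$ and gapless at $\beta=1$.

\medskip

An interface between different topological phases is known to be gapless; see for instance \cite{Bal}. For real masses the converse holds as well.

\begin{theorem}\label{thm:int}
Let $m_1,m_2\in\G$ and $L>0$. Let $m$ be any mass that equals $m_1$ for $x_1<-L$ and $m_2$ for $x_1>L$. Then $m\in\G$ if and only if $m_1$ and $m_2$ lie in the same phase.
\end{theorem}

In particular, no bounded line defect can close the gap, whatever its sign, strength or width. The theorem also gives $[t_-,t_+]=[-1,1]$ for $m=\operatorname{sgn}x_1$, so Theorem~\ref{thm:ap} fails for general masses. We do not claim that the exponent in \eqref{eq:comp} is optimal.

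The remaining sections contain the proofs of these five theorems.

\section{Proof of Theorem~\ref{thm:comp}}

We identify $x\in\R^2$ with $z=x_1+ix_2$ and write $\partial=\frac12(\partial_1-i\partial_2)$, $\db=\frac12(\partial_1+i\partial_2)$. The open disc of centre $y$ and radius $r$ is $B_r(y)$, and $B_r=B_r(0)$. Unless stated otherwise, masses are bounded by $M$, and the constants $c,C>0$ depend only on $M$.

\subsection{Reduction to a scalar equation and proof of Theorem~\ref{thm:comp}}

We first replace the Dirac equation by a scalar equation that is monotone in $m$. We then state three lemmas, which relate the gap to a Dirichlet problem in annuli, and deduce the theorem. The lemmas are proved in the next subsection.

For complex-valued $u$ put
\[
 D_mu:=2\db u-m\bar u,\qquad \iota u:=(u,-i\bar u)^\top .
\]
Every spinor has a unique decomposition $\psi=\iota u+i\,\iota v$, and $|\psi|^2=2(|u|^2+|v|^2)$. A direct computation gives
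\begin{equation}\label{eq:real}
 H_m\,\iota u=i\,\iota\big(i\,\overline{D_mu}\big).
\end{equation}
Hence the conjugation $\mathsf C(\iota u+i\iota v):=\iota u-i\iota v$ anticommutes with $H_m$, and
\begin{equation}\label{eq:E}
 E(m)=\inf_{0\ne u\in H^1(\R^2,\C)}\frac{\norm{D_mu}_2}{\norm u_2}.
\end{equation}
Since $D_{-m}(iu)=iD_mu$, we have $E(-m)=E(m)$. A \emph{zero mode} on an open set is a solution $u\in H^1_{\rm loc}$ of $D_mu=0$; it lies in $W^{1,p}_{\rm loc}$ for all $p<\infty$. On a closed disc we also require continuity up to the boundary.

If $u$ and $v$ are zero modes, then
\begin{equation}\label{eq:closed}
 2\db(uv)=2m\re(\bar uv)\ \text{ is real,}\qquad\text{so the form }\re(uv\,dz)\text{ is closed.}
\end{equation}
In particular, on a simply connected set there is a real \emph{stream function} $h$ with $2\partial h=u^2$. It satisfies $|\nabla h|=|u|^2$ and
\begin{equation}\label{eq:N}
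 \N_m[h]:=-\Delta h+2m|\nabla h|=0 .
\end{equation}
Conversely, if $h$ solves \eqref{eq:N} and $\nabla h\ne0$, then every local continuous square root of $2\partial h$ is a zero mode.

A locally Lipschitz function is a \emph{supersolution} (\emph{subsolution}) for $m$ if $\N_m[h]\ge0$ ($\le 0$) in the sense of distributions. The operator $\N_m$ is positively homogeneous, is unchanged by adding constants to $h$, and satisfies $\N_m[-h]=-\N_{-m}[h]$. A supersolution for $m$ is one for every larger mass. We use the following standard facts.

\begin{enumerate}
\item[(F1)] A solution, or the difference of two solutions, satisfies a linear equation $\Delta f=b\cdot\nabla f$ with $|b|\le2M$. The difference of a subsolution and a supersolution satisfies the corresponding inequality. So we have the comparison principle on bounded open sets, the strong maximum principle, Hopf's lemma, Harnack's inequality, and interior and boundary $W^{2,p}$ estimates \cite[Chapters 8 and 9]{GT}. In particular $|\nabla h(y)|\le C\osc_{B_1(y)}h$. The minimum of two supersolutions is a supersolution.
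\item[(F2)] Let $F(x,s,p)$ be measurable in $x$ and continuous in $(s,p)$, with $|F|\le C(1+|p|)$. Then $\Delta f=F(x,f,\nabla f)$ has a $W^{2,p}$ solution with given smooth boundary values in any smooth bounded domain. This follows from the Leray--Schauder theorem and the linear estimates \cite[Theorems 8.16, 9.13 and 11.3]{GT}.
\item[(F3)] (Similarity principle \cite{Vekua}.) Let $\mathcal Tg(z)=\frac1\pi\int\frac{g(\zeta)}{z-\zeta}\,d^2\zeta$. Suppose $f\in W^{1,p}_{\rm loc}$, $p>2$, and $|\db f|\le A|f|$ in a bounded domain $U$. Then $f=e^sF$ with $F$ holomorphic and $s=\mathcal T(1_U\db f/f)$, where the quotient is $0$ at zeros of $f$. The H\"older norm of $s$ is bounded in terms of $A$ and $U$. Thus, unless $f\equiv0$, the zeros of $f$ are isolated and have positive index. By Hurwitz's theorem, a locally uniform limit of zero-free functions of this kind, with a common $A$, is zero-free or identically zero.
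\end{enumerate}
Fact (F3) applies to zero modes, and to $\partial h$ when $h$ solves \eqref{eq:N}.

For $y\in\R^2$ and $R\ge4$, let $h^\pm=h^\pm_{y,R}$ be the solutions of
\[
 \N_{\pm m}[h^\pm]=0\ \text{ for } 1<|x-y|<R,\qquad
 h^\pm=0\ \text{ on }\partial B_1(y),\qquad h^\pm=1\ \text{ on }\partial B_R(y),
\]
and define
\[
 a_\pm(y,R;m):=\max_{\partial B_2(y)}h^\pm_{y,R}.
\]
Then $a_-(y,R;m)=a_+(y,R;-m)$. By comparison, $a_+$ is non-increasing in $R$ and in $m$. By compactness and uniqueness of solutions, $a_\pm$ is continuous in $(y,m)\in\R^2\times L^\infty$.

The first lemma is an analogue of Simon's inequality for ferromagnets \cite{Simon}.

\begin{lemma}\label{lem:SL}
There is a constant $C_0=C_0(M)$ such that every zero mode $u$ on $\overline{B_R(y)}$ obeys
\[
 |u(y)|^2\le C_0R\,\min_\pm a_\pm(y,R;m)\,\sup_{B_R(y)}|u|^2 .
\]
\end{lemma}

The second lemma turns such a local bound into a gap.

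\begin{lemma}\label{lem:gap}
Let $R\ge1$. Suppose that for every $y$, every zero mode on $\overline{B_R(y)}$ obeys $|u(y)|\le\frac12\sup_{B_R(y)}|u|$. Then $E(m)\ge cR^{-2}$.
\end{lemma}

The third lemma is the converse. It says that a gap forces exactly one of $a_\pm$ to be small.

\begin{lemma}\label{lem:dich}
Let $0<E\le E(m)$. For all $y$ and $R\ge4$,
\begin{equation}\label{eq:prod}
 a_+(y,R;m)\,a_-(y,R;m)\le CR^6e^{-ER}.
\end{equation}
Let $R_0:=C_1E^{-2}\log(2M/E)$, with $C_1$ large enough in terms of $M$. Then for all $y$ and $R\ge R_0$,
\begin{equation}\label{eq:dich}
 \min_\pm a_\pm(y,R;m)\le e^{-ER/2},\qquad \max_\pm a_\pm(y,R;m)\ge e^{-ER_0/4}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Let $m\in\G$. By \eqref{eq:dich}, the continuous function $y\mapsto a_+(y,R_0;m)-a_-(y,R_0;m)$ never vanishes, so its sign is constant. The smaller of the two numbers is at most $e^{-ER_0/2}$ and does not increase with $R$. By \eqref{eq:dich} it therefore remains the smaller one for all $R\ge R_0$. Hence $\G$ is the disjoint union of the sets
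\[
 \G_\pm:=\Big\{m\in\G:\ \lim_{R\to\infty}\,\sup_y a_\pm(y,R;m)=0\Big\},
\]
and $\G_-=-\G_+$. Moreover,
\begin{equation}\label{eq:small}
 m\in\G_+\quad\Longrightarrow\quad a_+(y,R;m)\le e^{-ER/2}<a_-(y,R;m)\quad\text{for all $y$ and } R\ge R_0 .
\end{equation}
The same $E$, $M$ and $R_0$ can be used for all masses near a given $m\in\G$. Their phase is then determined by the sign of $a_+(0,R_0;\cdot)-a_-(0,R_0;\cdot)$. So $\G_+$ and $\G_-$ are open.

Now let $m\in\G_+$ and $m'\ge m$, and take $E=E(m)$. We may fix $C_1$ so large that $4C_0R_0e^{-ER_0/2}\le1$. Since
\[
 a_+(y,R_0;m')\le a_+(y,R_0;m)\le e^{-ER_0/2},
\]
Lemmas~\ref{lem:SL} and \ref{lem:gap} give
\[
 E(m')\ge cR_0^{-2}\ge c'E(m)^5 .
\]
Also $m'\in\G_+$, by the monotonicity of $a_+$.

Thus every $m\in\G_+$ is joined inside $\G_+$ to a large positive constant by a segment. The positive constants form a connected subset of $\G$, and $\G_+\neq\emptyset$ because $\G_-=-\G_+$. So $\G_+$ is connected and contains $1$. Finally, the rescaling $m\mapsto M^{-1}m(\cdot/M)$ divides $E$ by $M$ and preserves the two components. It reduces \eqref{eq:comp} to the case $M=1$.
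\end{proof}

\noindent{\bf Remark.} The lemmas also estimate the size of the gap. Let $\xi$ be the infimum of those $R\ge4$ for which $4C_0R\min_\pm a_\pm(y,R;m)\le1$ for all $y$. Then $m$ is gapped if and only if $\xi<\infty$. In that case Lemmas~\ref{lem:SL} and \ref{lem:gap} and the bound \eqref{eq:prod} give
\[
 c\,\xi^{-2}\le E(m)\le C\,\xi^{-1}\log\xi .
\]

\subsection{Analysis of the annulus problem}

\begin{proof}[Proof of Lemma~\ref{lem:SL}]
Let $y=0$ and $\sup|u|=1$. Let $h$ be the stream function of $u$, and put $S_r=\max_{\overline{B_r}}h$. Since $|\nabla h|\le1$, we have $h\le S_1+Rh^+$ on both boundary circles of the annulus, and hence inside it. Thus $S_2-S_1\le Ra_+$. Harnack's inequality for the non-negative function $S_2-h$ in $B_2$ gives
\[
 |u(0)|^2=|\nabla h(0)|\le C\sup_{B_1}(S_2-h)\le C\inf_{B_1}(S_2-h)=C(S_2-S_1)\le CRa_+ .
\]
For the bound with $a_-$, replace $(m,u)$ by $(-m,iu)$.
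\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Let $\phi\in C_c^\infty(B_\rho,\C)$, $y\in B_\rho$ and $|a|=1$. Lemma~\ref{lem:fund} of the appendix, applied to $\tilde m=m1_{B_{4\rho}}$, gives a function $u$ with
\[
 D_{\tilde m}u=2\pi a\,\delta_y,\qquad |u(x)|\le C(1+|x-y|^{-1}),
\]
where $C$ does not depend on $\rho$.

Let $x\in B_\rho$ with $|x-y|>1$. On the closed disc of centre $x$ and radius $|x-y|-1$, the function $u$ is a zero mode for $m$ and is bounded by $C$. We can iterate the hypothesis $\lfloor(|x-y|-1)/R\rfloor$ times. Therefore, for all $x\in B_\rho$,
\[
 |u(x)|\le K(x-y),\qquad K(x):=C(1+|x|^{-1})\,2^{-|x|/R}.
\]
Integration by parts gives
\[
 \int u\,D_m\phi=-2\pi a\,\phi(y)-\int m\,(\phi\bar u+u\bar\phi),
\]
and the last integral is real. Taking imaginary parts with $a=1$ and $a=i$, we get $|\phi|\le K*|D_m\phi|$ on $B_\rho$. Since $\norm K_1\le CR^2$, Young's inequality and \eqref{eq:E} finish the proof.
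\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dich}]
Let $y=0$, and note that $E\le M$. We have $0<h^\pm<1$ inside the annulus, and $|\nabla h^\pm|\le C$ up to the boundary, uniformly in $R$. Put $A=2M+1$. On the annulus, the radial functions
\begin{equation}\label{eq:barrier}
 e^{A(|x|-1)}-1\qquad\text{and}\qquad e^{A(R-|x|)}-1
\end{equation}
are subsolutions for every mass bounded by $M$.

\emph{Step 1: a conserved quantity.} By Hopf's lemma, on both boundary circles $\nabla h^\pm$ is a positive multiple of $x$. So $\partial h^\pm$ has winding number $-1$ along both circles, and by (F3) it has no zeros in the annulus. Define locally
\[
 u_+:=\sqrt{2\partial h^+},\qquad u_-:=\sqrt{-2\partial h^-}.
\]
Both are zero modes for the \emph{same} mass $m$, because $\N_m[-h^-]=0$. Each changes sign after one turn around the annulus, so their product is single valued. By \eqref{eq:closed}, the number
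\[
 \Theta:=\Big|\oint_{|z|=r}\re(u_+u_-\,dz)\Big|
\]
is independent of $r\in[1,R]$. On either boundary circle, with polar angle $\vartheta$, we have $2\partial h^\pm=|\nabla h^\pm|e^{-i\vartheta}$ and $dz=ie^{i\vartheta}ds$. So $u_+u_-\,dz$ is real and of constant sign there, and
\begin{equation}\label{eq:wronsk}
 \Theta=\oint_{\partial B_1}\sqrt{|\nabla h^+||\nabla h^-|}\,ds=\oint_{\partial B_R}\sqrt{|\nabla h^+||\nabla h^-|}\,ds .
\end{equation}

\emph{Step 2: decay away from the boundary.} Let $x$ be at distance $r\ge1$ from the boundary. Let $u$ be a branch of $u_+$ or $u_-$ on $B_r(x)$, and put
\[
 \varphi:=\big(e^{-E|\cdot-x|/2}-e^{-Er/2}\big)_+ .
\]
Then $|D_m(\varphi u)|=|\nabla\varphi||u|\le\frac E2(\varphi+e^{-Er/2})|u|$ on $B_r(x)$. By \eqref{eq:E},
\[
 \norm{\varphi u}_2\le e^{-Er/2}\norm u_{L^2(B_r(x))}.
\]
Hence $\norm u_{L^2(B_1(x))}\le Cre^{-Er/2}$. Since (F3) gives $|u(x)|\le C\norm u_{L^2(B_1(x))}$, we obtain
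\begin{equation}\label{eq:agmon}
 |\nabla h^\pm(x)|\le Cr^2e^{-Er}.
\end{equation}
Evaluating $\Theta$ on the middle circle $|x|=(R+1)/2$ yields
\begin{equation}\label{eq:theta}
 \Theta\le CR^3e^{-ER/2}.
\end{equation}
On the other hand, $h^\pm\ge ca_\pm$ on $\partial B_2$ by Harnack's inequality. The first barrier in \eqref{eq:barrier} then gives $|\nabla h^\pm|\ge ca_\pm$ on $\partial B_1$. Now \eqref{eq:wronsk} and \eqref{eq:theta} imply \eqref{eq:prod}.

\emph{Step 3: the numbers $a_\pm$ are not both small.} Choose $\ell=C'E^{-1}\log(2M/E)\ge1$, with $C'=C'(M)$ so large that the right side of \eqref{eq:agmon} has integral at most $1/20$ over $r\ge\ell$. Let $c,C$ denote the worst of the constants occurring in this proof. If $C_1$ is large, then every $R\ge R_0$ satisfies
\begin{equation}\label{eq:large}
 R\ge2\ell+2,\qquad CR^6<e^{ER/4},\qquad e^{-ER_0/4}\le\min\big(\tfrac1{10},\,ce^{-A\ell}\big).
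\end{equation}
Integrating \eqref{eq:agmon} along radii and along the middle circle, we see that each of $h^\pm$ has oscillation at most $1/4$ on the set $\{1+\ell\le|x|\le R-\ell\}$.

Suppose that both $h^+$ and $h^-$ are at most $3/4$ on $\partial B_{R-\ell}$. Comparing $1-h^\pm$ with a multiple of the second barrier in \eqref{eq:barrier} gives $|\nabla h^\pm|\ge ce^{-A\ell}$ on $\partial B_R$. Then \eqref{eq:wronsk} gives $\Theta\ge e^{-ER_0/4}$, which contradicts \eqref{eq:theta} and \eqref{eq:large}.

So one of the two functions exceeds $3/4$ somewhere on $\partial B_{R-\ell}$, and is therefore at least $1/2$ on $\partial B_{1+\ell}$. By the first barrier it is at least $ce^{-A\ell}\ge e^{-ER_0/4}$ on $\partial B_2$. This is the second bound in \eqref{eq:dich}. The first follows from it, from \eqref{eq:prod} and from \eqref{eq:large}.
\end{proof}

\section{Proof of Theorem~\ref{thm:crit}}

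We begin by showing that each mass $\mu_w$ separates the two phases. This gives one inequality in \eqref{eq:minmax}.

\begin{lemma}\label{lem:critical}
For every $w\in\W_\be$ we have $t_-(\mu_w)=t_+(\mu_w)=0$.
\end{lemma}

\begin{proof}
Put $h=\be\cdot x+w$, $\mu=\mu_w$ and $n=\nabla h/|\nabla h|$. For $s>0$, the function $W=e^{sh}$ solves \eqref{eq:N} with the mass
\[
 \mu_s:=\mu+\tfrac s2|\nabla h| .
\]
We claim that $\mu_s\in\G$. In this proof the constants may depend on $w$ and $s$.

Let $u$ be a zero mode for $\mu_s$ on $\overline{B_R(y)}$, with $|u|\le1$. Choose Cartesian coordinates centred at $y$ in which $\be=(1,0)$, and add a constant to $h$ so that $h(0)=0$. Then $|h-x_1|\le\osc w$, uniformly in $y$. The function $v=\sqrt{2\partial W}$ is a zero mode for $\mu_s$, and both $|v|^2$ and $W$ are comparable to $e^{sx_1}$.

Define $K$ by $dK=\re(uv\,dz)$ and $K(-2R/3,0)=0$. We have $|\nabla K|\le Ce^{sx_1/2}$. Integrating first vertically and then horizontally, we find
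\[
 |K(x)|\le C\big(Re^{-sR/3}+e^{sx_1/2}\big)\le C\,W(x)^{1/2}\qquad\text{for }|x|\le R/3 .
\]
Since $n\cdot\nabla K=\re(\bar uv)$, formula \eqref{eq:closed} gives $\Delta K=2\mu_s\,n\cdot\nabla K$. The function $W$ solves the same linear equation. Therefore $\kappa:=KW^{-1/2}$, which is bounded by $C$ on $B_{R/3}$, solves
\[
 \Delta\kappa-2\mu\,n\cdot\nabla\kappa-\tfrac{s^2}4|\nabla h|^2\kappa=0 .
\]
The potential in this equation is bounded below by a positive constant. So for small $\gamma>0$ we may use $\cosh\gamma x_1+\cosh\gamma x_2$ as a barrier, and we get $|\kappa|\le Ce^{-\gamma R/5}$ on $B_1$. The gradient estimate then gives
\[
 |u(0)|\le C|\nabla K(0)|\le Ce^{-\gamma R/5}.
\]
For large $R$, Lemma~\ref{lem:gap} applies and proves the claim.

The path $s\mapsto\mu_s$ is continuous in $L^\infty$, and $\mu_s\ge1$ for large $s$. By Theorem~\ref{thm:comp} the whole path lies in $\G_+$. Given $\eps>0$, we have $\mu+\eps\ge\mu_s$ for small $s$, so $\mu+\eps\in\G_+$. Thus $t_+(\mu)\le0$. Replacing $(\be,w)$ by $(-\be,-w)$ gives $t_-(\mu)\ge0$.
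\end{proof}

For the other inequality we must construct test functions. The first step is to glue together solutions of the annulus problem.

\begin{lemma}\label{lem:glue}
If $m\in\G_+$, there is a bounded, locally Lipschitz function $\bar w$ such that $\N_m[\be\cdot x+\bar w]\ge0$ on $\R^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:small} we can fix $R$ with $(R+2)\sup_ya_+(y,R;m)<1$. Extend $h^+_{y,R}$ by zero to $B_1(y)$. For $y$ in the lattice $\Z\be+\Z\be^\perp$, set
\[
 g_y:=\be\cdot y+(R+2)\,h^+_{y,R}\quad\text{on }\overline{B_R(y)},\qquad
 h(x):=\min\{g_y(x):|x-y|\le R\}.
\]
Every $x$ is within distance $1$ of a lattice point, so $\be\cdot x-R\le h(x)\le\be\cdot x+1$.

If $|x-y|=R$, then $g_y(x)\ge\be\cdot x+2>h(x)$. If $|x-y|\le1$, then $x\in\overline{B_2(y-\be)}$, and so $g_{y-\be}(x)<\be\cdot y=g_y(x)$. Thus the minimum is attained only at points $y$ with $1<|x-y|<R$. Near each point, $h$ is therefore the minimum of finitely many solutions, and it is a supersolution.
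\end{proof}

The second step regularizes this supersolution. We use a variant of the discounted cell problem of homogenization theory; compare \cite{Ishii}. Here the discount is placed inside the mass.

\begin{lemma}\label{lem:disc}
Let $\norm m_\infty\le M$ and $\lambda>0$. There is a function $w_\lambda\in\W_\be$ with
\[
 \mu_{w_\lambda}=m+\lambda w_\lambda,\qquad |\lambda w_\lambda|\le M .
\]
Moreover, $w_\lambda\le\tilde w$ for every locally Lipschitz $\tilde w\ge-M/\lambda$ that satisfies
\begin{equation}\label{eq:super}
 \N_{m+\lambda\tilde w}[\be\cdot x+\tilde w]\ge0\quad\text{on }\R^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $T$ denote truncation at $\pm M$. By (F2), for each integer $j\geq 1$ we can solve
\[
 \Delta w^j=2\big(m+T(\lambda w^j)\big)|\be+\nabla w^j|\ \text{ in }B_j,\qquad w^j=-M/\lambda\ \text{ on }\partial B_j .
\]
The solution is subharmonic where $\lambda w^j>M$ and superharmonic where $\lambda w^j<-M$. Both sets are therefore empty, and the truncation is inactive. Let $\tilde w$ be as in the statement. On the open set $\{w^j>\tilde w\}$, the function $\be\cdot x+\tilde w$ is a supersolution for the mass $m+\lambda w^j$. By comparison, this set is empty too.

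Next we show that $h^j=\be\cdot x+w^j$ has no critical point. On $\partial B_j$, the tangential component of $\nabla h^j$ equals that of $\be$, which vanishes only at $\pm j\be$. At these two points $h^j$ attains its maximum and its minimum, so Hopf's lemma gives $\be\cdot\nabla h^j>0$ there. Hence on $\partial B_j$ the gradient is never a non-positive multiple of $\be$. Its winding number is zero, and (F3) excludes zeros in $B_j$.

By the $W^{2,p}$ estimates, a subsequence of $w^j$ converges in $C^1_{\rm loc}$ to a function $w_\lambda$. This function solves the equation on $\R^2$, satisfies $|\lambda w_\lambda|\le M$ and $w_\lambda\le\tilde w$, and has bounded gradient and Laplacian. The function $h=\be\cdot x+w_\lambda$ is not constant, so by (F3) it has no critical point.

Suppose that $\nabla h(x_i)\to0$ along some sequence. A subsequence of $h(\cdot+x_i)-h(x_i)$ converges in $C^1_{\rm loc}$ to a function of the form $\be\cdot x+O(1)$ with a critical point at $0$. By (F3) this limit is constant, which is absurd. Hence $w_\lambda\in\W_\be$.
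\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Let $t_*$ be the infimum in \eqref{eq:minmax}. If $m+t\ge\mu_w$, then $t_+(m)-t\le t_+(\mu_w)=0$ by Theorem~\ref{thm:comp} and Lemma~\ref{lem:critical}. Hence $t_+(m)\le t_*$.

We claim that, for every bounded, locally Lipschitz $\bar w$,
\begin{equation}\label{eq:weak}
 \N_{m+t}[\be\cdot x+\bar w]\ge0\quad\Longrightarrow\quad t_*\le t .
\end{equation}
Indeed, take $M\ge\max(\norm m_\infty,|t|)$. The function $\tilde w=\bar w-\inf\bar w+t/\lambda$ satisfies $\lambda\tilde w\ge t$, and hence \eqref{eq:super}. So Lemma~\ref{lem:disc} gives
\[
 \mu_{w_\lambda}-m=\lambda w_\lambda\le t+\lambda\osc\bar w ,
\]
and we let $\lambda\to0$.

By Lemma~\ref{lem:glue}, the hypothesis of \eqref{eq:weak} can be met for every $t>t_+(m)$. Thus $t_*=t_+(m)$. The formula for $t_-$ follows on replacing $(m,\be,w)$ by $(-m,-\be,-w)$.
\end{proof}

\section{Proof of Theorems~\ref{thm:ap} and \ref{thm:per}}

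\begin{proof}[Proof of Theorem~\ref{thm:ap}]
Inserting $w_\lambda$ into both formulas \eqref{eq:minmax} gives
\begin{equation}\label{eq:sandwich}
 \inf\lambda w_\lambda\le t_-(m)\le t_+(m)\le\sup\lambda w_\lambda .
\end{equation}
Fix $\eps>0$, and let $\ell$ be as in the definition of almost periodicity. If $\norm{m(\cdot+y)-m}_\infty\le\eps$, then $\tilde w=w_\lambda(\cdot+y)+\eps/\lambda$ satisfies \eqref{eq:super}. Therefore
\begin{equation}\label{eq:shift}
 w_\lambda\le w_\lambda(\cdot+y)+\eps/\lambda .
\end{equation}
Choose $x_*$ with $w_\lambda(x_*)\le\inf w_\lambda+1$. The function
\[
 \be\cdot(x-x_*)+2\ell+w_\lambda(x)-\inf w_\lambda
\]
is non-negative on $B_{2\ell}(x_*)$ and is at most $2\ell+1$ at $x_*$. It solves \eqref{eq:N} with a mass bounded by $2M$. Harnack's inequality gives $w_\lambda\le\inf w_\lambda+C_\ell$ on $B_\ell(x_*)$, where $C_\ell$ depends only on $\ell$ and $M$.

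Every point $x$ can be moved into $B_\ell(x_*)$ by some $y$ for which \eqref{eq:shift} holds. Hence
\begin{equation}\label{eq:osc}
 \osc w_\lambda\le C_\ell+\eps/\lambda .
\end{equation}
By \eqref{eq:sandwich}, $t_+(m)-t_-(m)\le\lambda C_\ell+\eps$. Now let $\lambda\to0$ and then $\eps\to0$.
\end{proof}

For Theorem~\ref{thm:per} we first determine the zero modes at the critical value. Let $\Omega$ be a period cell.

\begin{lemma}\label{lem:modes}
Let $m\in L^\infty_\Gamma$ with $t_c(m)=0$, and let $\be=(e_1,e_2)$ be a unit vector. Then $m=\mu_w$ for some periodic $w\in\W_\be$, and there is a periodic zero mode $u_\be$ with
\begin{equation}\label{eq:slope}
 \int_\Omega u_\be^2=|\Omega|\,(e_1-ie_2).
\end{equation}
The bounded zero modes on $\R^2$ are periodic and form a real vector space of dimension two. For any basis $u_1,u_2$ of this space, $\im(\bar u_1u_2)$ has no zeros.
\end{lemma}

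\begin{proof}
Consider first an arbitrary $m\in L^\infty_\Gamma$. We can take $\eps=0$ and $y\in\Gamma$ in \eqref{eq:shift} and \eqref{eq:osc}. So $w_\lambda$ is periodic, and its oscillation is bounded in terms of $M$ and $\Gamma$. By \eqref{eq:sandwich}, $\lambda w_\lambda\to t_c(m)$ uniformly. Along a sequence $\lambda\to0$, the functions $w_\lambda-w_\lambda(0)$ converge in $C^1$ to a periodic solution of
\begin{equation}\label{eq:cell}
 \Delta w=2\big(m+t_c(m)\big)|\be+\nabla w|,\qquad w(0)=0 .
\end{equation}
By (F3), $\be+\nabla w$ has no zeros, so $w\in\W_\be$.

The periodic solution of \eqref{eq:cell} is unique, by the strong maximum principle. Together with the uniform bounds and the continuity of $t_c$, this shows that $w$ depends continuously on $m$ in the $C^1$ norm. Use the path $sm$, $0\le s\le1$. It shows that $2\partial(\be\cdot x+w)$, as a map from the torus to $\C\setminus\{0\}$, is homotopic to a constant. So this map has a periodic square root $u_\be$. When $t_c(m)=0$, this is a zero mode for $m$, and \eqref{eq:slope} holds.

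Put $u_1=u_\be$ and $u_2=u_{-\be}$. By \eqref{eq:slope} they are linearly independent over $\R$. A non-trivial periodic zero mode has no zeros, because their indices would be positive and would add up to zero on the torus. Applying this to the real combinations of $u_1$ and $u_2$, we see that $\im(\bar u_1u_2)$ never vanishes. We may assume that it is positive.

Any bounded zero mode can now be written as $u=f_1u_1+f_2u_2$ with $f_1,f_2$ real and bounded. For $f=f_1+if_2$, the equation $D_mu=0$ becomes
\[
 (u_1-iu_2)\,\db f+(u_1+iu_2)\,\overline{\partial f}=0 .
\]
We have $|u_1-iu_2|^2-|u_1+iu_2|^2=4\im(\bar u_1u_2)>0$. By periodicity, $|\db f|\le q|\partial f|$ with a constant $q<1$. A bounded quasiregular map of the plane is constant, by the Stoilow factorization and Liouville's theorem \cite[Section 5.5]{AIM}. So $f$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:per}]
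Part (i) follows from Lemmas~\ref{lem:critical} and \ref{lem:modes}.

For (ii), let $t_c(m)=0$. A Bloch solution of $H_m\psi=0$ is bounded. By \eqref{eq:real} it has the form $\iota u+i\iota v$ with bounded zero modes $u$ and $v$. By Lemma~\ref{lem:modes} it is periodic, and $\ker H_m(0)$ is two-dimensional.

Choose the basis $u_1,u_2$ orthonormal for $\re\int_\Omega\bar uv$. Then the spinors $\iota u_j/\sqrt2$ form an orthonormal basis of $\ker H_m(0)$. In this basis, the compression of $\boldsymbol\sigma\cdot k+\tau\sigma_3$ to the kernel is $B(k)+i\tau\nu J$, where
\[
 B(k)_{jl}=-\im\int_\Omega(k_1+ik_2)\,u_ju_l,\qquad
 \nu=\int_\Omega\im(\bar u_1u_2)\neq0,\qquad
 J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The matrix $B(k)$ is real and symmetric. By \eqref{eq:slope}, its quadratic form takes the value $|\Omega|(k_1e_2-k_2e_1)$ on $u_\be$. For $k\ne0$ this has both signs as $\be$ varies, so $\det B(k)<0$. The eigenvalues of the compression are therefore
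\[
 \lambda_\pm(k,\tau)=\mathbf a\cdot k\pm\sqrt{Q(k)+\nu^2\tau^2},\qquad
 \mathbf a\cdot k=\tfrac12\operatorname{Tr}B(k),\quad Q(k)=(\mathbf a\cdot k)^2-\det B(k).
\]
First order perturbation theory gives the stated expansion. We have $|\lambda_\pm|\ge c(|k|+|\tau|)$, with $c$ depending on $m$. For small $\tau$, the fibers with $k$ outside a fixed neighbourhood of $0$ have a uniform gap. Hence the distance from zero to the spectrum is attained at some $k=O(\tau)$. It equals $c_m|\tau|+O(\tau^2)$ with $c_m=\min_k\lambda_+(k,1)>0$.

For (iii), it suffices to work near a mass $m$ with $t_c(m)=0$, since $t_c(m+s)=t_c(m)-s$. Let $P$ project onto $\ker H_m(0)$ and let $P^\perp=1-P$. For $m'\in L^\infty_\Gamma$ near $m$, write $H'=H_{m'}(0)$. As in \cite{BCS}, consider the Feshbach operator
\[
 PH'P-PH'P^\perp(P^\perp H'P^\perp)^{-1}P^\perp H'P .
\]
It is analytic in $m'$, and it is singular exactly when $H'$ is. It is self-adjoint and anticommutes with $\mathsf C$, which fixes our basis. So its matrix is $i\,p(m')J$ with $p$ real analytic. We have $p(m)=0$ and $\frac{d}{d\tau}p(m+\tau)|_{\tau=0}=\nu\neq0$.

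By the implicit function theorem, $p(m'+t)=0$ has a solution $t$ that depends analytically on $m'$. For this $t$ the mass $m'+t$ is gapless, so $t=t_c(m')$ by Theorem~\ref{thm:ap}. At $m=0$ we may take $u_1=|\Omega|^{-1/2}$ and $u_2=iu_1$. Then $p(m')=\langle m'\rangle+O(\norm{m'}_\infty^2)$, which gives the expansion of $t_c$.
\end{proof}

\section{Proof of Theorem~\ref{thm:int}}

Suppose first that $m\in\G$. By \eqref{eq:small}, for one sufficiently large $R$ the phase of each of $m$, $m_1$, $m_2$ is determined by the sign of $a_+-a_-$ at any centre $y$. The numbers $a_\pm(y,R;\cdot)$ agree for $m$ and $m_1$ when $y_1<-L-R$. They agree for $m$ and $m_2$ when $y_1>L+R$. So all three masses lie in the same phase.

Conversely, by symmetry we may suppose that $m_1,m_2\in\G_+$. Take $\be=(1,0)$. Theorem~\ref{thm:crit} gives $\eps>0$ and $w_1,w_2\in\W_\be$ with $\mu_{w_j}\le m_j-2\eps$. Let $\Lambda=\max_j\norm{w_j}_\infty$ and $L'=L+2\Lambda+1$. We use the three functions
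\[
 f_1:=x_1+w_1+L+\Lambda,\qquad f_0:=-\eta\,e^{-Ax_1},\qquad f_2:=\Psi(x_1+w_2).
\]
Here $A=2(\norm m_\infty+\eps)$, $0<\eta<e^{-AL'}$, and
\[
 \Psi(\sigma):=b+\gamma^{-1}\log(1+\delta e^{\gamma\sigma}),\qquad b:=-\tfrac\eta2\big(e^{-AL}+e^{-AL'}\big).
\]
The function $f_1$ is a supersolution for $m_1-\eps$, and $f_0$ is one for $m-\eps$. Since $\Psi'>0$ and $\Psi''\le\gamma\Psi'$, the function $f_2$ is a supersolution for $m_2-\eps$ once $\gamma\sup|\be+\nabla w_2|\le2\eps$. Fix such a $\gamma>0$.

By construction, $f_1<f_0$ on the line $x_1=-L'$ and $f_1>f_0$ on the line $x_1=-L$. For small $\delta>0$ we also have $f_0<f_2$ on $x_1=L$ and $f_0>f_2$ on $x_1=L'$. Define $h$ to be
\[
 f_1,\qquad \min(f_1,f_0),\qquad f_0,\qquad \min(f_0,f_2),\qquad f_2
\]
on the five successive regions cut out by these four lines. Then $h$ is a supersolution for $m-\eps$ on $\R^2$, and $h-x_1$ is bounded. By \eqref{eq:weak} and Theorem~\ref{thm:crit}, $t_+(m)\le-\eps$. Hence $m\in\G_+$. \qed

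\appendix
\section{Estimate for the fundamental solution}

The point of the next lemma is that its constant does not depend on the size of the support of $m$.

\begin{lemma}\label{lem:fund}
Let $m$ be a mass with compact support and $\norm m_\infty\le M$, and let $|a|=1$. There is a solution of $D_mu=2\pi a\,\delta_0$ on $\R^2$ such that
\[
 |u(z)|\le C(1+|z|^{-1}),
\]
where $C$ depends only on $M$.
\end{lemma}

\begin{proof}
Let $U$ be a disc containing $0$ and the support of $m$. We look for $u=a/z+v$ with
\[
 v-\tfrac12\mathcal T(m\bar v)=\tfrac12\mathcal T(m\bar a/\bar z).
\]
The right side is $O(1+|\log|z||)$ on $U$, and the real-linear operator $v\mapsto\mathcal T(m\bar v)$ is compact on $L^3(U)$. A solution of the homogeneous equation extends to a zero mode on $\R^2$ that vanishes at infinity. Since $m$ has compact support, the factorization in (F3) holds on the whole plane, with $s$ bounded. Liouville's theorem then shows that this zero mode is trivial. So $v$ exists, by the Fredholm alternative, and $v=O(|\log|z||)$ near $0$. The integral equation extends it to $\R^2$.

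The function $f=zu$ is bounded and continuous, with $f(0)=a$, and $|\db f|\le\frac12|m||f|$ away from $0$. The singularity at $0$ is removable in the factorization (F3), so $f=a'e^s$ with a constant $a'\neq0$ and $s\to0$ at infinity. Thus $u$ has no zeros, and $u=a'/z+O(|z|^{-2})$ at infinity.

In particular, $\re(u^2dz)$ has zero period around the origin. So $u$ has a stream function $h$ on $\R^2\setminus\{0\}$, with
\[
 h=-\re(a'^2/z)+O(|z|^{-2})\qquad\text{as }z\to\infty .
\]
This function tends to zero at infinity and takes both signs there. By the maximum principle it takes both signs on $\partial B_1$, and
\[
 \sup_{|z|\ge1}|h|\le\omega:=\osc_{\partial B_1}h .
\]
The gradient estimate gives $|u|^2\le C\omega$ for $|z|\ge2$.

It remains to bound $\omega$. Apply (F3) in $B_2$ and write $f=e^{s_1}F$ with $|s_1|\le C$. The holomorphic function $F$ has no zeros and satisfies $|F(0)|\le C$. By the maximum modulus principle, $|F|\le C\sqrt\omega$ in $B_2$. So $g=\log(C\sqrt\omega/|F|)$ is harmonic and non-negative in $B_2$, and Harnack's inequality gives $g\ge g(0)/3$ on $\partial B_1$. This means that $|F|\le C\omega^{1/3}$ on $\partial B_1$. Therefore
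\[
 \omega\le\pi\max_{\partial B_1}|u|^2\le C\omega^{2/3},
\]
and so $\omega\le C$. We conclude that $|u|\le C$ for $|z|\ge2$ and $|zu|\le C$ for $|z|\le2$.
\end{proof}

\end{document}
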